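\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
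\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hc}{hc}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\title{Thorne's Adequacy and Weyl's Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any root system and any prime $p$ that is large in terms of the root system alone, we show that every irreducible representation in characteristic $p$ of an associated finite group of Lie type is weakly adequate: its endomorphism algebra is spanned by semisimple elements.
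Regular semisimple elements already suffice.
There is no condition on the highest weight or on the power of $p$, so the Steinberg representation is included.
It follows that all these representations are adequate in the sense of Thorne, except possibly for symplectic groups over the prime field.
This extends to every Lie type, in large characteristic, a theorem of Guralnick--Herzig--Tiep for $\SL_2$.
The proof rests on a result in characteristic zero: in a $\cD$-module on a semisimple group, no power of the discriminant kills a nonzero vector with the most singular infinitesimal character.
\end{abstract}

\maketitle

\section{Problems and Results}

\subsection{Motivation}

This paper asks whether Burnside's theorem survives, for a finite group of Lie type in its defining characteristic, when only semisimple elements are allowed.

Let $k$ be an algebraic closure of $\F_p$, and let $V$ be an irreducible representation of a finite group $\Gamma$ over $k$.
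By Burnside, the image of $\Gamma$ spans $\End(V)$.
Following~\cite{guralnick_ii}, the pair $(\Gamma, V)$ is \emph{weakly adequate} when $\End(V)$ is spanned by the elements of $\Gamma$ that act semisimply.
It is \emph{adequate} when, in addition,
\[
H^1(\Gamma, k) = 0 \quad\text{and}\quad H^1(\Gamma, \End(V)/k) = 0.
\]
Adequacy was introduced by Thorne~\cite{thorne_12}, and in this form in~\cite{thorne_17}.
It is the hypothesis on the residual image in his automorphy lifting theorems.
The spanning condition is what supplies Taylor--Wiles primes.

Weak adequacy can fail, even for primitive representations~\cite{guralnick_ii}.
Guralnick, Herzig, Taylor, and Thorne proved adequacy when $p \geq 2\dim V + 2$~\cite{ghtt}, and Guralnick--Herzig--Tiep proved weak adequacy when $p > \dim V$~\cite[Theorem~1.2]{ght_15}.
The latter authors suggest that weak adequacy should hold far more widely~\cite[\S1]{ght_17}.

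The natural test is a group of Lie type over a field $\F_q$ of characteristic $p$.
Here $\dim V$ can be as large as $q^N$, where $N$ is the number of positive roots.
For large $p$, the cohomological conditions are understood~\cite{tz, bnp_02, bnp_04}.
The spanning condition has been proved in the following further cases:
\begin{enumerate}
\item	$\Gamma = \SL_2(\F_q)$ and $V$ is arbitrary, with small exceptions~\cite[\S3]{ght_15}, \cite[\S9]{ght_17}.
\item	$\Gamma = \SL_n(\F_q)$ with $n > 2$, and $V$ is the natural module~\cite[Theorem~10.1]{ght_17}.
\item	$V$ comes from a fixed representation of the algebraic group, and $q$ is large relative to it~\cite{guralnick_app}, \cite[\S11]{ght_17}.
\end{enumerate}
The proof of (1) uses the explicit structure of $V \otimes V^\ast$.
The proof of (3) uses that a finite torus separates the weights of $V$.
Neither method is available for an arbitrary $V$ in higher rank.
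We settle the problem for all $V$ and all $q$, once $p$ is large.

\begin{thm}\label{thm:main}
For every root system $\Phi$, there is an integer $p_0(\Phi)$ with the following property.
Let $q$ be a power of a prime $p > p_0(\Phi)$.
Let $G$ be a simply connected semisimple group over $\F_q$, split or not, with absolute root system $\Phi$.
Then for every irreducible representation $V$ of $G(\F_q)$ over $k$, the regular semisimple elements of $G(\F_q)$ span $\End(V)$.
\end{thm}

Weak adequacy passes to any larger finite subgroup of $\mathrm{GL}(V)$.
For example, it holds for all irreducible representations of $\mathrm{GL}_n(\F_q)$ when $p$ is large in terms of $n$.

\begin{cor}\label{cor:adequate}
Suppose that $\Phi$ is irreducible and $p$ is large in terms of $\Phi$.
If $G(\F_q)$ is not $\mathrm{Sp}_{2n}(\F_p)$ for any $n \geq 1$, then all of its irreducible representations over $k$ are adequate.
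\end{cor}

The exclusion reflects self-extensions, which already occur for $\SL_2(\F_p)$.

\subsection{The Discriminant}

Let $\Delta$ be the Weyl discriminant, the class function on $G$ whose nonvanishing locus is the regular semisimple locus.
If Theorem~\ref{thm:main} fails for $V$, then $\Delta f$ vanishes on $G(\F_q)$ for some nonzero matrix coefficient $f$ of $V$.
The difficulty is that the degree of $\Delta f$ may pass the point where relations like $x^q = x$ take effect.
The worst case is the Steinberg representation, with highest weight $(q - 1)\rho$.

However, $f$ also satisfies differential equations.
It is an eigenfunction of the bi-invariant operators, with infinitesimal character $-\rho$ in the Steinberg case.
So it resembles an eigendistribution supported on the singular set.
On a real group, Harish-Chandra's regularity theorem forbids such distributions if they are invariant under conjugation~\cite{hc}; see~\cite{hk} for the $\cD$-module viewpoint.
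Our $f$ has no such invariance, and the next theorem does not assume any.

For a complex semisimple group $G$, let $\cD(G)$ be the ring of algebraic differential operators on $G$, and let $\cZ \subseteq \cD(G)$ be the center of the enveloping algebra.
Let $\fm \subseteq \cZ$ be the maximal ideal that kills the Verma module of highest weight $-\rho$.

\begin{thm}\label{thm:d}
Let $G$ be a simply connected complex semisimple group.
Then for all $n \geq 1$,
\[
\cD(G)\Delta^n + \cD(G)\fm = \cD(G).
\]
Equivalently, in any $\cD(G)$-module, a vector killed by $\fm$ and by a power of $\Delta$ is zero.
\end{thm}

\begin{rem}
Conjugation-equivariant modules on which $\cZ$ acts locally finitely are the $\cD$-module counterparts of Lusztig's character sheaves~\cite{lusztig, ginzburg, mv}.
Cuspidal character sheaves on a nontrivial semisimple group are supported where $\Delta = 0$.
So the infinitesimal character in Theorem~\ref{thm:d} cannot be arbitrary.
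Our modules are not known in advance to be holonomic, so the classification of character sheaves does not apply to them.
\end{rem}

We prove Theorem~\ref{thm:d} in Sections~\ref{sec:boundary}--\ref{sec:fibers}.
By induction on the rank, a counterexample would be supported on finitely many conjugacy classes.
The infinitesimal character forces a regular nilpotent covector into its characteristic variety, and we show that these two properties are incompatible.
In Sections~\ref{sec:block}--\ref{sec:points}, we reduce the resulting operator identities modulo $p$ and deduce Theorem~\ref{thm:main}.

\subsection{Further Directions}

We do not obtain an explicit value of $p_0(\Phi)$.
It depends on the degrees and denominators in finitely many identities given by Theorem~\ref{thm:d}.
Some hypothesis is needed, since the Steinberg representations of $\SL_2(\F_2)$ and $\SL_2(\F_3)$ are not weakly adequate~\cite[\S3]{ght_15}.

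\begin{quest}
Can $p_0(\Phi)$ be taken to be linear in the Coxeter number?
For fixed small $p$, does Theorem~\ref{thm:main} hold for all large $q$?
\end{quest}

\section{Setup}

Here we fix notation and recall the facts used in both halves of the paper.

Let $G$ be a simply connected semisimple group over an algebraically closed field.
Fix opposite Borel subgroups $B = TU$ and $B^- = TU^-$.
Let $W$ be the Weyl group and $(\alpha_i)_{i \in I}$ the simple roots.
For a weight $\lambda$, we set $\lambda_i = \langle \lambda, \alpha_i^\vee\rangle$ and $\hgt \lambda = \langle \lambda, 2\rho^\vee\rangle$ and $\lambda^\ast = -w_\circ\lambda$.

For $J \subseteq I$, let $L_J \supseteq T$ be the standard Levi subgroup, with root system $\Phi_J$.
Let $M_J$ be its derived group, which is again simply connected.
Let $U_J \subseteq U$ and $U_J^- \subseteq U^-$ be the unipotent radicals of the associated parabolic subgroups.

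\subsection{Leading Terms}\label{subsec:leading}

For a dominant weight $\mu$, let $\cO_\mu$ be the space of matrix coefficients $h(x) = \psi(xv)$ of $G$-modules whose weights are all $\leq \mu$.
On such a module, let $\pi_J$ be the projection onto the weights in $\mu + \Z\Phi_J$.
Define a function on $L_J$ by
\[
h^J(l) = \psi(l \pi_J v).
\]
This is the component of $h|_{L_J}$ on which the connected center of $L_J$ acts by $\mu$, so it depends only on $h$ and $\mu$.
The map $h \mapsto h^J$ is $(L_J \times L_J)$-equivariant.
It is unchanged when we translate $h$ by $U_J$ on the left or by $U_J^-$ on the right.
If $h \in \cO_\mu$ and $h' \in \cO_{\mu'}$, then $hh' \in \cO_{\mu + \mu'}$ and $(hh')^J = h^J h'^J$.

The \emph{discriminant} $\Delta = \Delta_G$ is the class function with
\[
\Delta|_T = \prod_{\alpha \in \Phi} (1 - e^\alpha).
\]
It is an integer combination of Weyl characters with highest weights $\leq 2\rho$, so it lies in $\cO_{2\rho}$.
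Comparing restrictions to $T$ gives
\begin{equation}\label{eq:disc}
\Delta^J = \pm e^{2\rho - 2\rho_J} \Delta_{L_J}, \quad\text{hence}\quad \Delta^J|_{M_J} = \pm\Delta_{M_J}.
\end{equation}

\subsection{Differential Operators}

Until the end of Section~\ref{sec:fibers}, we work over $\C$.
The Lie algebra $\fg$ acts by left-invariant vector fields.
Using the Killing form, we identify $T^\ast G$ with $G \times \fg$.

We write $\Ch$ for characteristic varieties.
By Gabber~\cite{gabber}, they are coisotropic.
So they are preserved by the Hamiltonian flows of the functions that vanish on them.
They also contain the conormal bundle to the smooth locus of the support.

If $\varphi$ is a function and $P$ is an operator of order $n$, then
\begin{equation}\label{eq:ore}
\varphi^{n + 1}P \in \cD(G)\varphi.
\end{equation}
Thus the support of a cyclic module $\cD(G)F$ is the zero locus of the functions that kill $F$.

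We call a vector $F$ \emph{singular} if $\fm F = 0$.
In this case, all covectors in $\Ch(\cD(G)F)$ are nilpotent.
Left and right translations of $G$ fix $\cZ$, so they preserve singularity.

\section{The Boundary}\label{sec:boundary}

In this section, we degenerate a $\cD$-module toward the boundary of $G$ while keeping control of its characteristic variety.
For character sheaves, specialization of this kind appears in~\cite{bfo}.

\subsection{Fuchsian Ideals}

Let $Y$ be the product of an affine space and a torus, and let $\Omega = Y \times \Gm$.
Let $\sigma$ be the coordinate on $\Gm$, and let $\theta = \sigma\partial_\sigma$.
Then
\[
\cD(\Omega) = \bigoplus_{n \in \Z} \sigma^n \cD(Y)[\theta].
\]
Let $\cV$ be the sum of the terms with $n \geq 0$.
For $P \neq 0$, let $\ini(P)$ be its nonzero component with least $n$.
For a left ideal $\cI$, let $\ini(\cI)$ be the left ideal spanned by these components.

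If $Z$ is closed in a product $A \times \Gm$, then we take its closure in $A \times \mathbf{A}^1$ and set $\lim Z = (\bar{Z} \cap \{\sigma = 0\}) \times \Gm$.
This applies to $\Omega$.
It also applies to $T^\ast\Omega = (T^\ast Y \times \mathbf{A}^1) \times \Gm$, where the coordinate on $\mathbf{A}^1$ is the symbol of $\theta$.

The next lemma is a form of the principle, due to Laurent~\cite{laurent}, that a regular $b$-function rules out slopes.

\begin{lem}\label{lem:slopes}
Suppose that $\cI$ contains $b(\theta) + \sigma Q$, where $b$ is a nonzero polynomial and $Q \in \cV$ has order at most $\deg b$.
Then
\[
\Ch(\cD(\Omega)/\ini(\cI)) = \lim \Ch(\cD(\Omega)/\cI),
\]
and the same holds with $\Supp$ in place of $\Ch$.
\end{lem}

\begin{proof}
The ring $\cO(T^\ast\Omega)$ is bigraded by the exponent $n$ of $\sigma$ and the order $e$.
For real $a > 0$, give bidegree $(n, e)$ the weight $ae - n$.
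This defines a filtration on $\cD(\Omega)$ with associated graded ring $\cO(T^\ast\Omega)$.
Write $\ini_a$ for the terms of top weight, and let $Z_a \subseteq T^\ast\Omega$ be the zero locus of $\ini_a(\cI)$.

A left ideal of a Weyl algebra has a finite subset that is a Gr\"obner basis for all weight vectors at once~\cite{acg}, \cite[\S2.1]{sst}.
Apply this to the intersection of $\cI$ with the Weyl algebra, then localize.
We get a finite set $\mathcal{G} \subseteq \cI$ such that $\ini_a(\mathcal{G})$ generates $\ini_a(\cI)$ for every $a > 0$.
So $Z_a$ is locally constant in $a$ away from finitely many rational values.

Let $a$ be rational.
Then $Z_a$ is coisotropic.
Indeed, after scaling the weights to be integers, the Rees algebra has relations $[\partial, x] = \hbar^d$ for some $d \geq 1$.
It is finite over the subalgebra generated by the coordinates, the derivatives, and $\hbar^d$.
Gabber's theorem applies to the Rees module over this subalgebra, with deformation parameter $\hbar^d$.

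Since $\ini_a(b(\theta) + \sigma Q)$ is a nonzero multiple of $\theta^{\deg b}$, the Hamiltonian flow of $\theta$ preserves $Z_a$.
This flow rescales $\sigma$.
As $Z_a$ is also homogeneous for the weight $ae - n$, its radical ideal is bihomogeneous.

Now let $a'$ be close to $a$.
For $P \in \mathcal{G}$, the form $\ini_{a'}(P)$ is a bihomogeneous component of $\ini_a(P)$, so $Z_a \subseteq Z_{a'}$.
Conversely, let $\varphi$ be one of finitely many bihomogeneous generators of the radical ideal of $Z_a$.
Then $\varphi^j = \ini_a(P)$ for some $j$ and $P \in \cI$, and hence $\varphi^j = \ini_{a'}(P)$.
So $Z_{a'} \subseteq Z_a$.
We conclude that $Z_a$ is independent of $a$.

For a fixed $P$, the form $\ini_a(P)$ is the symbol of $\ini(P)$ when $a$ is small.
It is the lowest $\sigma$-term of the symbol of $P$ when $a$ is large.
Applying this to $\mathcal{G}$, and also to each element of $\cI$, we see that $Z_a$ equals both sides of the claimed identity.
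The statement about supports follows, because characteristic varieties are conic.
\end{proof}

\subsection{The Big Cell}

Let $\tau$ be a primitive dominant cocharacter, and let $J = \{j \mid \langle\alpha_j, \tau\rangle = 0\}$.
Choose a splitting $T = T' \times \tau(\Gm)$, and set $Y = U^- \times T' \times U$.
We identify $\Omega = Y \times \Gm$ with the big cell of $G$ via
\[
(u^-, t', u, \sigma) \mapsto u^- t' \tau(\sigma)^{-1} u.
\]
Then $\Omega$ is also an open subset of $U_J^- \times L_J \times U_J$.

Let $\cC = \cD(G)F$ with $F$ singular.
Let $\cI \subseteq \cD(\Omega)$ be the annihilator of $F|_\Omega$, and set
\[
\cC_\tau = \cD(\Omega)/\ini(\cI).
\]
Write $\fm_J$ for the analogue of $\fm$ for the group $M_J$.
It acts on $\Omega$ through the factor $L_J$.

\begin{lem}\label{lem:cell}
The ideal $\ini(\cI)$ contains a power of $\fm_J$.
Moreover, $\Ch(\cC_\tau) = \lim \Ch(\cC|_\Omega)$, and likewise for supports.
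\end{lem}

\begin{proof}
Let $\hc$ be the unshifted Harish-Chandra map from $\cZ$ to the center $\cZ_J$ of the enveloping algebra of $\fl_J$.
For $z \in \cZ$, the Poincar\'e--Birkhoff--Witt theorem gives
\[
z = \hc(z) + \sum a^- a^0 a^+,
\]
where $a^-$, $a^0$, $a^+$ lie in the enveloping algebras of $\fu_J^-$, $\fl_J$, $\fu_J$, each term has order at most that of $z$, and each $a^-$ has negative $\tau$-weight.

Since $z$ is bi-invariant, we may compute its action at $u^- l u$ by inserting it between $l$ and $u$.
Then $a^+$ acts on the factor $U_J$, and $a^0$ acts on $L_J$, and $\Ad(l)a^-$ acts on $U_J^-$.
The last operator is divisible by $\sigma$.
So
\begin{equation}\label{eq:hc}
z = \hc(z) + \sigma Q_z, \quad\text{where $Q_z \in \cV$ has order at most that of $z$}.
\end{equation}
Thus $\hc(\fm) \subseteq \ini(\cI)$.
Since $-\rho$ is fixed by the dot action of $W$, the ideal $\cZ_J\hc(\fm)$ contains a power of $\fm_J$.
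This gives the first claim.

The operator $\theta$ comes from the center of $\fl_J$.
Taking the product over its conjugates under $W$, we get an identity $\theta^n + \sum_{j \geq 1} \theta^{n - j}\hc(z_j) = 0$, where $z_j \in \cZ$ has order at most $j$.
Let $c_j \in \C$ be the value of $z_j$ modulo $\fm$.
By \eqref{eq:hc},
\[
\sum_{j \geq 1} \theta^{n - j}(c_j - z_j) = \theta^n + \sum_{j \geq 1} c_j\theta^{n - j} + \sigma Q
\]
for some $Q \in \cV$ of order at most $n$.
The left side lies in $\cI$, so Lemma~\ref{lem:slopes} applies.
\end{proof}

\begin{lem}\label{lem:closed}
Suppose that $G \neq 1$ and $F \neq 0$.
After translating $\cC$ by an element of $G \times G$, there is a regular $\tau$ such that $\cC_\tau \neq 0$.
\end{lem}

\begin{proof}
We use the wonderful compactification of the adjoint group~\cite[\S6.1]{bk}.
Its orbits $O_J$ are indexed by $J \subseteq I$, and $O_J$ fibers over a product of two partial flag varieties with fiber the adjoint group of $M_J$.
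Let $\bar\Sigma$ be the closure of the image of $\Sigma = \Supp\cC$.
Choose $J$ minimal such that $\bar\Sigma$ meets $O_J$.
Then $\bar\Sigma \cap O_J$ is complete, so it meets each of these affine fibers in a finite set.

If $J = I$, then $\Sigma$ is finite.
This is impossible, as $\Ch(\cC)$ would contain covectors that are not nilpotent.

So there is an arc $x \in \Sigma(\C(\!(s)\!))$ with its limit in the boundary orbit $O_J$.
By the Cartan decomposition, $x = g\,\tau(s)^{-a} g'$, where $g, g' \in G(\C[\![s]\!])$ and $a > 0$ and $\tau$ has type $J$.
After translating, we may assume that $g \equiv g' \equiv 1$ modulo $s$.
The triangular factorization of the congruence subgroup then puts $x$ in $U^-(\C[\![s]\!])\, T(\C[\![s]\!])\, \tau(s)^{-a}\, U(\C[\![s]\!])$.
Hence $\lim(\Sigma \cap \Omega)$ is nonempty.
By Lemma~\ref{lem:cell}, it is the support of $\cC_\tau$.

This limit maps into $\bar\Sigma \cap O_J$, so it meets each coset of $M_J$ in $U_J^- \times L_J \times U_J$ in a finite set.
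Therefore its generic conormal space surjects onto the cotangent space of the coset.
But by Lemma~\ref{lem:cell}, covectors in $\Ch(\cC_\tau)$ restrict to nilpotent covectors on these cosets.
So $M_J$ is trivial, meaning that $\tau$ is regular.
\end{proof}

\section{The Most Singular Character}\label{sec:singular}

We now show that a singular vector always produces a regular nilpotent covector.
We assume that $G \neq 1$, and start on the flag variety $\cB$.

Let $\cL_\eta$ be the line bundle on $\cB$ attached to a weight $\eta$, normalized to be nef for dominant $\eta$.
Let $\cD_{-\rho}$ be the sheaf of differential operators on $\cL_{-\rho}$.
Let $A$ be an affine space, and let $\pi \colon T^\ast\cB \times T^\ast A \to \fg \times T^\ast A$ be the product of the moment map with the identity.

The next proof compares multiplicities under translation functors, a method going back to Joseph and to Borho--Brylinski~\cite{bb_85}.
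See also~\cite{losev} for related results on associated varieties.

\begin{lem}\label{lem:flag}
Let $\cN$ be a simple $(\cD_{-\rho} \otimes \cD(A))$-module with a nonzero global section.
Then $\pi(\Ch(\cN))$ contains a point whose component in $\fg$ is regular.
\end{lem}

\begin{proof}
Suppose not.
The nonregular locus of $T^\ast\cB$ is a union of divisors indexed by the simple roots.
The null leaves of the $i$th divisor are the lines of type $i$ in $\cB$, and the moment map contracts them.
By coisotropy, each irreducible component of $\Ch(\cN)$ is a union of such lines.

Let $N_\eta = H^0(\cB, \cN \otimes \cL_\eta)$, a module for $\fg$ and $\cD(A)$.
Give $\cN$ the good filtration generated by the global section.
Then $\gr N_\eta$ embeds in $H^0(\gr\cN \otimes \cL_\eta)$.
So $N_\eta$ is finitely generated, with associated variety inside $\pi(\Ch(\cN))$.
Fix an irreducible component $Z$ of the latter.
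The multiplicity $\ell$ along $Z$ is additive on such modules.

Suppose that all $\eta_i \geq c$, where $c$ is large.
Twisting a given coherent sheaf by $\cL_\eta$ then kills its higher cohomology, as one sees by resolving it by line bundles.
So the embedding above is an isomorphism.
Moreover, if $\Lambda$ is a component of $\Ch(\cN)$ that dominates $Z$, then $\gr N_\eta$ surjects onto $H^0(\Lambda, \cL_\eta)$.
The geometric generic fiber of $\Lambda \to Z$ contains a line of some type $i$, on which the global sections of $\cL_\eta$ span a space of dimension $\eta_i + 1$.
Hence
\begin{equation}\label{eq:lower}
\ell(N_\eta) \geq c.
\end{equation}

For regular dominant $\eta$, the modules $N_\eta$ are simple by Beilinson--Bernstein~\cite{bb_81}.
They have distinct infinitesimal characters and only scalar endomorphisms.
Let $E$ be a finite-dimensional $G$-module.
The sheaf $E^\ast \otimes \cN \otimes \cL_\eta$ has a $\fg$-stable filtration with quotients $(E_\gamma)^\ast \otimes \cN \otimes \cL_{\eta - \gamma}$.
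Only the quotient with $\gamma = \eta$ has infinitesimal character $-\rho$, so it splits off.
Thus $N_0$ is a summand of $E^\ast \otimes N_\eta$ with multiplicity $\dim E_\eta$.
By adjunction, $\dim\Hom(E \otimes N_0, N_\eta) \geq \dim E_\eta$.
It follows that
\begin{equation}\label{eq:upper}
\sum_{\text{$\eta$ regular dominant}} \dim E_\eta \cdot \ell(N_\eta) \leq \ell(E \otimes N_0) = \dim E \cdot \ell(N_0).
\end{equation}

Take $E = \fg^{\otimes n}$.
By the central limit theorem, the proportion of its weights within a fixed distance of a root hyperplane tends to $0$ as $n \to \infty$.
By symmetry, the proportion with all $\eta_i \geq c$ tends to $1/|W|$.
Now \eqref{eq:lower} and \eqref{eq:upper} give $c \leq |W|\,\ell(N_0)$ for all large $c$, which is absurd.
\end{proof}

\begin{prop}\label{prop:regular}
If $F$ is a nonzero singular vector, then $\Ch(\cD(G)F)$ contains a point $(y, \xi)$ where $\xi$ is regular nilpotent.
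\end{prop}

\begin{proof}
Suppose not.
Let $\cC = \cD(G)F$.
By Lemma~\ref{lem:closed}, we may assume that $\cC_\tau \neq 0$ for some regular $\tau$.

Let $X$ be the toroidal embedding of $G$ attached to the ray through $\tau$~\cite[\S6.2]{bk}.
It is covered by the $(G \times G)$-translates of the chart $Y \times \mathbf{A}^1$.
Its boundary $\partial X$ is a smooth divisor and a torus bundle over $\cB \times \cB$.
On the chart, this bundle is the projection $Y \to U^- \times U$.

Let $\cM$ be the subsheaf of the direct image of $\cC$ that $F$ generates under the differential operators on $X$ logarithmic along $\partial X$.
On the chart, these operators form the ring $\cV$.
Let $\bar{F}$ be the image of $F$ in $\cM|_{\partial X}$.
On the chart, its annihilator in $\cD(Y)[\theta]$ is the degree-zero part of $\ini(\cI)$.
In particular, $\bar{F} \neq 0$ there.

Restrict to the part of $\partial X$ over $U^- \times \cB$.
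Functions on $U^-$ and left translations by $\fu^-$ give an action of $\cD(U^-)$.
It commutes with the functions on $\cB$ and with right translations by $\fg$.
At the base point of $\cB$, right translations by $\fu^-$ are divisible by $\sigma$, as in the proof of Lemma~\ref{lem:cell}.
So $\cO_\cB$ and $\fg$ act through the sheaf $\tilde\cD$ of universally twisted differential operators on $\cB$, whose center is $\mathrm{Sym}(\ft)$.
Let
\[
\tilde\cN = (\tilde\cD \otimes \cD(U^-))\bar{F}.
\]
Since $\bar{F}$ is singular, $\ft$ acts on $\tilde\cN$ with the single generalized weight $-\rho$.

On the chart, $\cD(Y)[\theta]$ is free over $\tilde\cD \otimes \cD(U^-)$, with the characters of $T'$ as a basis.
These characters shift the generalized weight of $\ft$ by distinct amounts.
So the annihilator of $\bar{F}$ is graded by them, and $\Ch(\cC_\tau)$ is the product of $T$ with the part of $\Ch(\tilde\cN)$ over the chart.

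The function $\xi$ on $T^\ast G$ is given by the symbols of vector fields in $\cV$.
So it extends across $\sigma = 0$, where it becomes the moment map for $\tilde\cD$.
The nonregular locus of $\fg$ is closed, so by Lemma~\ref{lem:cell}, this moment map takes only nonregular values on $\Ch(\tilde\cN)$ over the chart.
The same argument applies to each right translate of the chart, and these cover $U^- \times \cB$.

Any simple quotient of $\tilde\cN$ is a $(\cD_{-\rho} \otimes \cD(U^-))$-module generated by the image of $\bar{F}$.
This contradicts Lemma~\ref{lem:flag}.
\end{proof}

\section{Steinberg Fibers}\label{sec:fibers}

This section completes the proof of Theorem~\ref{thm:d}.
A \emph{Steinberg fiber} is a fiber of the map $G \to T/W$.
For a regular nilpotent $\xi$, let $B_\xi$ be the unique Borel subgroup whose Lie algebra contains $\xi$.

\begin{lem}\label{lem:line}
Let $\xi$ be regular nilpotent.
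If the elements $y\exp(s\xi)$ for $s \in \C$ lie in a single Steinberg fiber, then $y \in B_\xi$.
\end{lem}

\begin{proof}
We may assume that $\xi = \sum_i e_i$ is the sum of the Chevalley generators of $\fu$.
Write $y = b_1\dot{w}b_2$ with $b_1, b_2 \in B$, and suppose that $w \neq 1$.
Let $\gamma = 2\rho^\vee$ and $\delta = \gamma - w^{-1}\gamma \neq 0$.
Conjugation by $\gamma(s)^{-1}$ takes $y\exp(s^2\xi)$ to
\[
b_1(s)\,\dot{w}\,\delta(s)\,b_2(s)\exp(\xi),
\]
where $b_1(s)$ and $b_2(s)$ tend to elements of $T$ as $s \to \infty$.

Let $\nu$ be a weight that corresponds to a positive multiple of $\delta$ under the Killing form.
Let $E$ be the irreducible representation with extremal weight $\nu$.
Then $\nu$ is the only weight of $E$ on which $\delta$ is maximal.
So in the trace of the displayed element on $E$, the coefficient of $s^{\langle\nu, \delta\rangle}$ is a nonzero multiple of
\[
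\langle v_\nu^\ast, \exp(\xi)v_{w\nu}\rangle,
\]
where $v_\nu$, $v_{w\nu}$ are extremal weight vectors.
It suffices to show that this number is nonzero.

If $\beta > 0$ and $w\beta < 0$, then $\langle\beta, \delta\rangle > 0$, so $\langle\nu, \beta^\vee\rangle > 0$.
Thus each letter in a reduced word for $w$ lowers $\nu$.
It follows that some monomial in the $e_i$ sends $v_{w\nu}$ to a nonzero multiple of $v_\nu$.

Up to a scalar, the function $x \mapsto \langle v_\nu^\ast, xv_{w\nu}\rangle$ is a product of generalized minors.
By~\cite[Theorem~5.8]{bz}, the value of a generalized minor on any product $\exp(t_1e_{i_1}) \cdots \exp(t_de_{i_d})$ is a polynomial in the $t_j$ with nonnegative coefficients.
So after one rescaling, $\langle v_\nu^\ast, e_{i_1} \cdots e_{i_d}v_{w\nu}\rangle \geq 0$ for all words, with strict inequality for at least one.
Summing over words finishes the proof.
\end{proof}

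\begin{prop}\label{prop:fiber}
Suppose that $G \neq 1$.
Let $F$ be a singular vector whose annihilator is stable under conjugation by $G$.
If $\cC = \cD(G)F$ is supported on one Steinberg fiber, then $F = 0$.
\end{prop}

\begin{proof}
Suppose that $F \neq 0$.
The Killing form vanishes on $\Ch(\cC)$, so its Hamiltonian flow $(y, \xi) \mapsto (y\exp(s\xi), \xi)$ preserves $\Ch(\cC)$.
By Lemma~\ref{lem:line},
\begin{equation}\label{eq:borel}
y \in B_\xi \quad\text{whenever $(y, \xi) \in \Ch(\cC)$ and $\xi$ is regular}.
\end{equation}
By Proposition~\ref{prop:regular}, the open subset $\Lambda \subseteq \Ch(\cC)$ where $\xi$ is regular is nonempty.

\emph{Step 1. The fiber contains a central element.}
Let $O$ be the regular nilpotent orbit, an open subset of $T^\ast\cB$.
Set $\xi' = \Ad(y)\xi$.
Up to a finite cover, the map $(y, \xi) \mapsto (\xi, \xi')$ is the symplectic reduction of the coisotropic subvariety $G \times O$ onto $O \times O$, with opposite forms on the two factors.
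So the image of $\Lambda$ is coisotropic.

By \eqref{eq:borel}, this image lies over the diagonal of $\cB \times \cB$.
Hence it is stable under small conormal translations $(\xi, \xi') \mapsto (\xi + \zeta, \xi' + \zeta)$, where $\zeta$ lies in the nilradical of the common Borel subalgebra.
For a simple root $\alpha$, the ratio of the $\alpha$-components of $\xi'$ and $\xi$ is $\alpha(y)$.
It takes finitely many values on $\Lambda$, because $y$ stays in one Steinberg fiber.
But translation by $\zeta$ varies this ratio continuously, unless the ratio is $1$.
So $\alpha(y) = 1$ for all $\alpha$, and $y$ is the product of a central element and a unipotent element.

\emph{Step 2. The center of $G$ is trivial.}
Let $\varphi$ be a function that kills $F$.
Write $\varphi = \sum_\varpi \varphi_\varpi$, where $\varpi$ runs over weights modulo $\Z\Phi$ and the center acts on $\varphi_\varpi$ through $\varpi$.
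By Kostant~\cite{kostant}, $\varphi_\varpi F$ is a sum of generalized eigenvectors for $\cZ$ with infinitesimal characters $\gamma - \rho$, where $\gamma \in \varpi$.
Distinct classes $\varpi$ give disjoint sets of characters, so each $\varphi_\varpi$ kills $F$.
Thus $\Supp\cC$ is stable under translation by the center.
Distinct central elements lie in distinct Steinberg fibers, so Step~1 gives the claim.

\emph{Step 3. Along the regular unipotent class, $\cC$ is constant.}
The fiber is now the unipotent variety.
Let $C$ be its regular class.
For $(y, \xi) \in \Lambda$, the element $y\exp(s\xi)$ lies in $C$ for generic $s$.
So by Kashiwara's equivalence, the restriction of $\cC$ to the regular locus of $G$ is the direct image of a nonzero coherent $\cD$-module $\cK$ on $C$.

Fix $y \in C \cap U$, and let $(y, \xi) \in \Ch(\cC)$.
Since $\log y$ is conormal to $C$, we have $(y, \xi + s\log y) \in \Ch(\cC)$ for all $s$.
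This covector is regular for generic $s$.
As $B$ is the only Borel subgroup containing $y$, \eqref{eq:borel} shows that $\xi \in \fu$.
Hence $\Ad(y)\xi - \xi \in [\fu, \fu]$.

Let $\cK'$ be the pullback of $\cK$ along the map $G \to C$ given by $g \mapsto gyg^{-1}$.
We have shown that $\Ch(\cK') \subseteq G \times [\fu, \fu]$.
By coisotropy, the elements of $\fg$ whose symbols vanish on $\Ch(\cK')$ form a Lie subalgebra.
It contains $[\fu, \fu]^\perp$, hence all the Chevalley generators of $\fg$.
So $\Ch(\cK')$ is the zero section, and $\cK'$ is a vector bundle with flat connection.

The hypothesis on the annihilator of $F$ makes $\cK'$ weakly equivariant under left translation.
So $\cK' = \cO_G \otimes E$, where $E$ is the space of invariant sections, and the connection is given by a representation of $\fg$ on $E$.
This representation integrates to $G$, so $\cK'$ is a trivial connection.
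By Step~2, the centralizer of $y$ is connected.
So $\cK$ is trivial as well.

\emph{Step 4. The contradiction.}
By Step~3, the minimal extension of the trivial connection on $C$ is a subquotient of $\cC$.
So its characteristic variety contains only nilpotent covectors.
The unipotent variety is rationally smooth~\cite{bm}, so the corresponding perverse sheaf is a shifted constant sheaf.

Let $\varphi(x) = \langle v_\rho^\ast, xv_\rho\rangle - 1$, where $v_\rho$ is a highest weight vector of weight $\rho$.
The differential of $\varphi$ at $1$ is semisimple and nonzero.
So the vanishing cycles of our sheaf along $\varphi$ are zero at $1$~\cite[\S8.6 and Theorem~11.3.3]{ks}.
That is, the Milnor fiber at $1$ of $\varphi$ on the unipotent variety has Euler characteristic $1$.
But the maximal compact subgroup of $T$ acts on this Milnor fiber by conjugation.
It has no fixed points, since $1$ is the only unipotent element of $T$.
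So the Euler characteristic is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:d}]
We use induction on the rank.
For $G = 1$, we have $\Delta = 1$ and there is nothing to prove.

For $J \neq I$, the induction hypothesis implies that
\begin{equation}\label{eq:levi}
\cD(M_J)\Delta_{M_J}^n + \cD(M_J)\fm_J^a = \cD(M_J) \quad\text{for all $n, a \geq 1$}.
\end{equation}
Indeed, if the quotient were nonzero, then multiplying its generator by a suitable bi-invariant operator would give a nonzero singular vector.
By \eqref{eq:ore}, a power of $\Delta_{M_J}$ would kill it.

Let $\cC = \cD(G)/(\cD(G)\Delta^n + \cD(G)\fm)$, with generator $F$ and support $\Sigma$.
Then $\Sigma$ is closed and stable under conjugation.
We claim that $\Sigma \cap T$ is finite.

If not, then $\Sigma \cap T$ contains an unbounded arc.
After applying an element of $W$, the arc lies in $T(\C[\![s]\!])\,\tau(s)^{-a}$, where $a > 0$ and $\tau$ is primitive and dominant, of some type $J \neq I$.
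By Lemma~\ref{lem:cell}, $\Supp\cC_\tau$ meets $T$.

Consider the open subset of $U_J^- \times L_J \times U_J$ where $uu^- \in U_J^- l_0 U_J$ for some $l_0 \in L_J$.
It contains $T$.
We have $\Delta(u^- l u) = \Delta(l\,uu^-)$, and $\pi_J uu^- \pi_J = l_0\pi_J$ in the notation of \S\ref{subsec:leading}.
So on this subset,
\[
\ini(\Delta) = \Delta^J(l\,l_0).
\]
Pass to an \'etale cover on which $l$ and $l_0$ lift to the product of $M_J$ and the connected center of $L_J$.
Use the $M_J$-component of $l\,l_0$ as a coordinate, in place of that of $l$.
Since $l_0$ does not depend on $l$, this leaves the bi-invariant operators on $M_J$ unchanged.
By \eqref{eq:disc} and Lemma~\ref{lem:cell}, the generator of $\cC_\tau$ is now killed by $\Delta_{M_J}^n$ and by a power of $\fm_J$.
By \eqref{eq:levi}, $\cC_\tau$ vanishes near $T$.
This contradiction proves the claim.

The set $\Sigma$ contains the semisimple part of each of its elements, so it lies in finitely many Steinberg fibers.
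Hence $\cC$ is a finite direct sum of submodules, each supported on one fiber and preserved by conjugation.
The components of $F$ satisfy the hypotheses of Proposition~\ref{prop:fiber}.
So $F = 0$.
\end{proof}

\section{The Steinberg Block}\label{sec:block}

We now pass to characteristic $p$.
Our reference for representations of reductive groups is~\cite{jantzen}.
We write $L(\lambda)$, $V(\lambda)$, $\nabla(\lambda)$ for the simple, Weyl, and induced modules of highest weight $\lambda$.

Let $M$ be a split, simply connected, semisimple group scheme over $\Z$.
Let $q = p^r$, and let $\St = L((q - 1)\rho)$ be the Steinberg module of $M_k$.
It is a simple, projective, and injective module for the $r$th Frobenius kernel.
So every $M_k$-module splits canonically into its $\St$-isotypic part for that kernel and a complement.
The simple modules in the first part are the $L((q - 1)\rho + q\kappa)$ for dominant $\kappa$~\cite[II.10.2, II.10.5]{jantzen}.
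Let
\[
\pr \colon k[M] \to k[M]
\]
be the projection onto the first part, for the action by right translation.
It commutes with translations on both sides, and hence with left-invariant vector fields.

The \emph{leading coefficient} of a function $f \in \cO_\lambda$ is the coefficient of $e^\lambda$ in its restriction to the maximal torus.

\begin{prop}\label{prop:list}
Fix a dominant weight $\eta$, and a subset of $\Z[M]$ that spans $\Q[M]$.
There are elements $h_1, \ldots, h_m$ of this subset with the following property.
Let $p$ be large in terms of these data, let $q$ be any power of $p$, and let $f$ be a matrix coefficient of $L((q - 1)\rho - \eta)$ with nonzero leading coefficient.
Then $\pr(h_j\Delta_M f) \neq 0$ for some $j$.
\end{prop}

\begin{proof}
Fix an integral, positive-definite, $W$-invariant quadratic form $|\cdot|^2$ on the weight lattice.
Over $\Q$, let $\omega$ be the shifted Casimir operator that acts on $V(\nu)$ by $|\nu + \rho|^2$.
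Let $\chi$ be the character of $V(\eta)$, and let
\[
z = \prod_{\gamma \neq \eta} (\omega - |\gamma - \eta|^2),
\]
where $\gamma$ runs over the weights of $V(\eta)$ with multiplicity.

Theorem~\ref{thm:d} holds over $\Q$, by extension of scalars.
Multiply an identity from that theorem, for large $n$, on the right by the operator $z \circ \chi$.
Using \eqref{eq:ore}, we obtain
\begin{equation}\label{eq:identity}
z \circ \chi = \sum_j u_j \circ h_j\Delta_M + \sum_i P_i \circ z_i \circ z \circ \chi.
\end{equation}
Here the $u_j$ lie in the enveloping algebra, the $h_j$ lie in the given subset, the $P_i$ are differential operators, and the $z_i$ lie in $\fm$.
These finitely many operators can be written in terms of functions and left-invariant vector fields defined over $\Z[1/n']$, for some integer $n'$.
So for large $p$, the identity holds on $k[M]$.

Let $\lambda = (q - 1)\rho - \eta$.
The function $\chi f$ is a matrix coefficient of $V(\lambda) \otimes V(\eta)$.
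For large $p$, this module has a filtration with quotients $V(\lambda + \gamma)$, whose first term is $V(\lambda + \eta) = \St$.
The operator $\omega$ acts on $V(\lambda + \gamma)$ by $|q\rho + \gamma - \eta|^2$, which equals $|\gamma - \eta|^2$ in $k$.
So $z$ maps the tensor product into $\St$, and for large $p$, acts on $\St$ by a nonzero scalar.

Thus $f' = z(\chi f)$ is a matrix coefficient of $\St$ with nonzero leading coefficient.
The $z_i$ commute with $M_k$, so they act on $\St$ by scalars.
These scalars vanish because $(q - 1)\rho \equiv -\rho$ modulo $p$.
Applying \eqref{eq:identity} to $f$, then applying $\pr$, we get
\[
0 \neq f' = \pr(f') = \sum_j u_j\pr(h_j\Delta_M f). \qedhere
\]
\end{proof}

\section{Rational Points}\label{sec:points}

It remains to connect Proposition~\ref{prop:list} with values on the finite group.
Let $G$ be as in Theorem~\ref{thm:main}, with $T$ and $B$ defined over $\F_q$, and let $\Gamma = G(\F_q)$.
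Subsets $J \subseteq I$ need not be stable under Frobenius.

A dominant weight $\lambda$ is \emph{restricted} if $\lambda_i \leq q - 1$ for all $i$.
By Steinberg~\cite{steinberg_68}, the $L(\lambda)$ for restricted $\lambda$ are precisely the irreducible $k\Gamma$-modules, and are pairwise nonisomorphic.
If $\nu = \nu' + q\nu''$ with $\nu'$ restricted and $\nu''$ dominant, then $L(\nu)$ agrees on $\Gamma$ with the tensor product of $L(\nu')$ and a diagram twist of $L(\nu'')$.
By induction, if $\nu$ is not restricted, then each $\Gamma$-composition factor $L(\lambda)$ of $L(\nu)$ satisfies
\begin{equation}\label{eq:drop}
\hgt\lambda \leq \hgt\nu - (q - 1).
\end{equation}

The following facts are standard.

\begin{lem}\label{lem:socle}
Let $\lambda$ be restricted.
\begin{enumerate}
\item	The vectors in $\nabla(\lambda)$ fixed by $U(\F_q)$ form the highest weight line.
\item	The $\Gamma$-conjugates of the projection onto the highest weight line span $\End(L(\lambda))$.
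\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by a highest weight vector of $\nabla((q - 1)\rho - \lambda)$ gives a $U$-equivariant embedding of $\nabla(\lambda)$ into the Steinberg module.
The latter is free of rank one over the group algebra of $U(\F_q)$.
This proves (1).

By duality, the coinvariants of $U^-(\F_q)$ in $L(\lambda)$ are spanned by the highest weight vector $v$.
As $U^-(\F_q)$ is a $p$-group, $v$ generates $L(\lambda)$ under it.
The projection in (2) is $v \otimes \psi$, where $U^-$ fixes $\psi$.
So the span of its conjugates contains $L(\lambda) \otimes \psi$, and (2) follows from the irreducibility of $L(\lambda)^\ast$.
\end{proof}

Next, we compare $G$ with $\Gamma$ inside a truncation of $k[G]$, in the spirit of~\cite{bnp_02}.
By a theorem of Donkin and Koppinen~\cite[II.4.20, II.A.15]{jantzen}, $\cO_\mu$ has a $(G \times G)$-stable filtration with quotients $\nabla(\nu^\ast) \boxtimes \nabla(\nu)$, one for each dominant $\nu \leq \mu$.
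Below, $\pr$ is the projection of Section~\ref{sec:block} for $M = M_J$.

\begin{prop}\label{prop:detect}
Let $\mu$ be dominant and $J \subseteq I$.
Let $\nu \in \mu + \Q\Phi_J$ be the vector such that $\nu_j = q - 1$ for all $j \in J$.
Suppose that
\[
\hgt(\mu - \nu) < q - 1 \quad\text{and}\quad \nu_i \leq q - 1 \text{ for all $i \in I$}.
\]
If $h \in \cO_\mu$ vanishes on $\Gamma$, then $\pr(h^J|_{M_J}) = 0$.
\end{prop}

\begin{proof}
The connected center of $L_J$ acts on $h^J$ by $\mu$, so we may treat $\pr(h^J)$ as a function on $L_J$.
We may assume that it is nonzero for some $h \in \cO_\mu$.

Suppose that $\nu' \in \mu + \Z\Phi_J$ satisfies $\nu' \leq \mu$ and is the highest weight of a simple $M_J$-module in the $\St$-isotypic part.
Then $\nu' = \nu + q\kappa$, where $\kappa \in \Q\Phi_J$ is a dominant weight of $M_J$.
The bound on heights forces $\kappa = 0$.
We draw two conclusions.
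First, $\nu$ is a weight $\leq \mu$, so it is dominant and restricted.
Second, $\pr(h^J)$ is always a matrix coefficient of the simple $L_J$-module with highest weight $\nu$, because this module has no self-extensions.

That module and its dual are induced modules for $L_J$.
So by \S\ref{subsec:leading} and Frobenius reciprocity, the map $h \mapsto \pr(h^J)$ factors through a $(G \times G)$-equivariant map
\[
\Theta \colon \cO_\mu \to \nabla(\nu^\ast) \boxtimes \nabla(\nu).
\]
Let $K \subseteq \cO_\mu$ be the space of functions that vanish on $\Gamma$.
If $\Theta(K) \neq 0$, then by Lemma~\ref{lem:socle}(1), the $(\Gamma \times \Gamma)$-module $K$ has the composition factor
\[
S = L(\nu^\ast) \boxtimes L(\nu).
\]
But $S$ also occurs in $\cO_\mu/K$, because the matrix coefficients of $L(\nu)$ restrict injectively to $\Gamma$.
So it suffices to show that $S$ occurs only once in $\cO_\mu$.

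Suppose that $L(\nu)$ is a $\Gamma$-composition factor of $\nabla(\nu')$, where $\nu' \leq \mu$.
By \eqref{eq:drop}, its multiplicity is the same for $\Gamma$ as for $G$.
So $\nu \leq \nu' \leq \mu$, and $\nu' - \nu \in \Z\Phi_J$.
The multiplicity can then be computed in $L_J$~\cite[II.5.21]{jantzen}.
The induced $M_J$-module of highest weight $\nu'$ is indecomposable, so it lies wholly in the $\St$-isotypic part.
By the second paragraph, $\nu' = \nu$.
Since $S$ occurs once in $\nabla(\nu^\ast) \boxtimes \nabla(\nu)$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $J \subseteq I$ and a dominant weight $\eta$ of $M_J$.
We first show that there is a constant $c(J, \eta)$ such that the theorem holds for $V = L(\lambda)$ whenever
\begin{equation}\label{eq:gap}
p > c(J, \eta), \qquad
q - 1 - \lambda_j = \eta_j \text{ for $j \in J$}, \qquad
q - 1 - \lambda_i > c(J, \eta) \text{ for $i \notin J$}.
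\end{equation}

Consider the products $\tilde{h}$ of integral matrix coefficients of the fundamental Weyl modules of $G$ indexed by $J$.
The functions $\tilde{h}^J|_{M_J}$ span $\Q[M_J]$, since the fundamental representations of $M_J$ appear as the images of $\pi_J$.
Apply Proposition~\ref{prop:list} to this spanning set.
We get finitely many $\tilde{h}_a \in \cO_{\kappa_a}$, where the weights $\kappa_a$ depend only on $J$ and $\eta$.

Suppose that the theorem fails for $L(\lambda)$.
Then the matrix coefficients of $L(\lambda)$ that vanish on the regular semisimple elements of $\Gamma$ form a nonzero space, stable under conjugation by $\Gamma$.
By Lemma~\ref{lem:socle}(2), it contains some $f$ with nonzero leading coefficient.
By~\cite[II.2.11]{jantzen}, $f^J|_{M_J}$ is a matrix coefficient of the simple $M_J$-module of highest weight $(q - 1)\rho_J - \eta$.
It has the same leading coefficient as $f$.

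The function $\tilde{h}_a\Delta f$ vanishes on $\Gamma$ and lies in $\cO_\mu$, where $\mu = \lambda + 2\rho + \kappa_a$.
Define $\nu$ as in Proposition~\ref{prop:detect}.
Both $\mu - \nu$ and $\nu - \lambda$ depend only on $J$, $\eta$, $a$.
So the hypotheses of that proposition follow from \eqref{eq:gap}, once $c(J, \eta)$ is large enough.
Using \eqref{eq:disc}, we obtain
\[
\pr\bigl(\tilde{h}_a^J|_{M_J} \cdot \Delta_{M_J} \cdot f^J|_{M_J}\bigr) = 0 \quad\text{for all $a$}.
\]
For large $c(J, \eta)$, this contradicts Proposition~\ref{prop:list}.

Finally, we show that \eqref{eq:gap} covers every restricted weight.
Let $c_0 = 0$.
Given $c_n$, choose $c_{n + 1} > c_n$ larger than $c(J, \eta)$ for all $J$ and all $\eta$ with coordinates at most $c_n$.
Set
\[
p_0(\Phi) = c_{|I| + 1}.
\]
For any restricted $\lambda$, one of the $|I| + 1$ intervals $(c_n, c_{n + 1}]$ with $0 \leq n \leq |I|$ contains none of the numbers $q - 1 - \lambda_i$.
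Take $J = \{j \mid q - 1 - \lambda_j \leq c_n\}$ and $\eta_j = q - 1 - \lambda_j$.
Then \eqref{eq:gap} holds as soon as $p > p_0(\Phi)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adequate}]
For $p \geq 5$, the group $\Gamma$ is perfect and its Schur multiplier has order prime to $p$~\cite{steinberg_81}.
So $H^1(\Gamma, k) = H^2(\Gamma, k) = 0$, and hence $H^1(\Gamma, \End(V)/k) \simeq \Ext_\Gamma^1(V, V)$.
For large $p$, Tiep--Zalesskii~\cite{tz} and Bendel--Nakano--Pillen~\cite{bnp_02, bnp_04} show that this group vanishes for all irreducible $V$, unless $q = p$ and $\Phi$ has type $A_1$ or $C_n$.
The remaining condition is Theorem~\ref{thm:main}.
\end{proof}

\end{document}
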